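\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IR}{\operatorname{InRad}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lap}{\mathcal{L}}

\title[Dirichlet eigenvalues of directed graphs]{A short proof of the Dirichlet eigenvalue estimate for directed graphs under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For strongly connected directed graphs with a lower Ricci curvature bound, Ozawa-Sakurai-Yamada estimated the first Dirichlet eigenvalue of the $p$-Laplacian outside a ball by way of a Cheeger inequality. We give a direct proof of their estimate. We tilt the edge weight by the distance function, and apply the triangle inequality in $\ell^{p}$ once. The same argument yields a stronger bound, which is asymptotically attained on hypercubes for every $p$.
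\end{abstract}

\maketitle

\section{Introduction}

A lower Ricci curvature bound controls the Laplacian of the distance function, and through it the spectrum. On undirected graphs, Lin-Lu-Yau \cite{LLY} defined a Ricci curvature based on the work of Ollivier \cite{O}, and M\"unch-Wojciechowski \cite{MW} proved the corresponding Laplacian comparison. Ozawa-Sakurai-Yamada \cite{OSY} carried both over to directed graphs equipped with the Laplacian of Chung \cite{C}. Their main theorem is a lower bound for the first Dirichlet eigenvalue of the $p$-Laplacian outside a ball.

The proof in \cite{OSY}, which is the only one we know of, has three stages. First, the Laplacian comparison is deduced from a limit-free formula for the curvature, which rests on Kantorovich-Rubinstein duality and a compactness argument. Second, integration by parts turns it into an isoperimetric inequality. Third, a Cheeger inequality is proved from the co-area formula, a pointwise inequality of Amghibech \cite{Am}, and the H\"older inequality (cf.\ \cite{KM}, \cite{T}).

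In this note we replace the second and third stages by one application of the Minkowski inequality. We also observe that the first stage needs only the triangle inequality for the graph distance. No result of \cite{OSY} is used.

\subsection{Main results and organization}

Throughout, $(V,\mu)$ is a simple, strongly connected, finite weighted directed graph with at least two vertices. We write $\kappa$ for its Ricci curvature, $\Lap$ for the Chung Laplacian, $\rho_{x}$ for the distance from a vertex $x$, and $\lambda^{D}_{p}$ for the first Dirichlet eigenvalue of the $p$-Laplacian (see Section \ref{sec:prelim}). Put
\[
\mathcal{H}_{x}:=\Lap\rho_{x}(x),\qquad
\IR_{x}V:=\max_{y\in V}\rho_{x}(y),\qquad
E_{R}(x):=\{y\in V\mid \rho_{x}(y)\geq R\}.
\]
The theorem to be proved is the following (Theorem 1.2 in \cite{OSY}):

\begin{thm}[\cite{OSY}]\label{thm:main}
Let $x\in V$, $p\in(1,\infty)$, $K\in\mathbb{R}$, $\Lambda\leq -1$ and $D>0$. Suppose that $\kappa(x,y)\geq K$ for all $y\neq x$, that $\mathcal{H}_{x}\geq\Lambda$, and that $\IR_{x}V\leq D$. If $R\geq 1$ and $KR+\Lambda>0$, then
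\[
\lambda^{D}_{p}(E_{R}(x))\geq\frac{2^{p-1}}{p^{p}}\left(\frac{KR+\Lambda}{D}\right)^{p}.
\]
\end{thm}

At no extra cost, our proof gives more. For $h\in(0,1]$ we define
\[
\Phi_{p}(h):=\frac12\left((1+h)^{1/p}-(1-h)^{1/p}\right)^{p},
\]
which exceeds $2^{p-1}h^{p}/p^{p}$ (see Proposition \ref{prop:key}).

\begin{thm}\label{thm:sharp}
In Theorem $\ref{thm:main}$, replace the assumption $\IR_{x}V\leq D$ by the weaker one
\begin{equation}\label{eq:edge}
|\rho_{x}(y)-\rho_{x}(z)|\leq D\quad\text{for every edge $y\to z$}.
\end{equation}
If $E_{R}(x)$ is non-empty, then $KR+\Lambda\leq D$, and
\[
\lambda^{D}_{p}(E_{R}(x))\geq\Phi_{p}\left(\frac{KR+\Lambda}{D}\right).
\]
\end{thm}

On an undirected graph one can always take $\Lambda=-1$ and $D=1$ in Theorem \ref{thm:sharp}. The bound then reads $\Phi_{p}(KR-1)$, and the inscribed radius disappears from it.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:comparison} we prove the Laplacian comparison, and in Section \ref{sec:Dirichlet} the two theorems. In Section \ref{sec:example}, which is not needed for the proofs, we show that $\Phi_{p}$ is optimal.

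\section{Preliminaries}\label{sec:prelim}

Our definitions and notation agree with those of \cite{OSY}.

\subsection{Directed graphs and Laplacian}

The weight $\mu:V\times V\to[0,\infty)$ vanishes on the diagonal, and $y\to z$ means $\mu_{yz}>0$. The least number of edges in a directed path from $y$ to $z$ is denoted by $d(y,z)$. It satisfies the triangle inequality, but need not be symmetric. We put $\rho_{x}:=d(x,\cdot)$.

Let $P(y,z):=\mu_{yz}/\sum_{w}\mu_{yw}$. The \textit{Perron measure} $\m$ is the stationary probability measure of $P$; it is positive on $V$. Set
\[
\m_{yz}:=\frac12\bigl(\m(y)P(y,z)+\m(z)P(z,y)\bigr),\qquad
\mathcal{P}(y,z):=\frac{\m_{yz}}{\m(y)}.
\]
Thus $\m_{yz}>0$ precisely when $y\to z$ or $z\to y$. By definition and stationarity,
\begin{equation}\label{eq:sym}
\m_{yz}=\m_{zy},\qquad \sum_{z\in V}\m_{yz}=\m(y).
\end{equation}
The \textit{Chung Laplacian} of a function $u:V\to\mathbb{R}$ is
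\begin{equation}\label{eq:Lap}
\Lap u(y):=u(y)-\sum_{z\in V}\mathcal{P}(y,z)u(z)
=\frac{1}{\m(y)}\sum_{z\in V}(u(y)-u(z))\,\m_{yz}.
\end{equation}

\subsection{Ricci curvature}

For probability measures $\nu_{0},\nu_{1}$ on $V$, let
\[
W(\nu_{0},\nu_{1}):=\inf_{\pi}\sum_{z,w\in V}d(z,w)\pi(z,w),
\]
where $\pi$ ranges over the \textit{couplings}, that is, the probability measures on $V\times V$ with first marginal $\nu_{0}$ and second marginal $\nu_{1}$. For $\epsilon\in(0,1]$ put $\nu^{\epsilon}_{y}:=(1-\epsilon)\delta_{y}+\epsilon\,\mathcal{P}(y,\cdot)$. By (\ref{eq:Lap}), the mean of $u$ under $\nu^{\epsilon}_{y}$ is $u(y)-\epsilon\Lap u(y)$. The \textit{Ricci curvature} of a pair $x\neq y$ is
\begin{equation}\label{eq:Ric}
\kappa(x,y):=\lim_{\epsilon\to0}\frac1\epsilon\left(1-\frac{W(\nu^{\epsilon}_{x},\nu^{\epsilon}_{y})}{d(x,y)}\right).
\end{equation}
The limit exists (see Section 3 in \cite{OSY}), but we do not rely on this: all arguments below are valid with $\limsup$ in its place.

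\subsection{Dirichlet eigenvalues}

For $p\in(1,\infty)$ and $\mathcal{V}\subsetneq V$, we set
\[
\lambda^{D}_{p}(\mathcal{V}):=\inf_{f}\mathcal{R}_{p}(f),\qquad
\mathcal{R}_{p}(f):=\frac12\,\frac{\sum_{y,z\in V}|f(y)-f(z)|^{p}\,\m_{yz}}{\sum_{y\in V}|f(y)|^{p}\,\m(y)},
\]
where $f$ ranges over the non-zero functions vanishing outside $\mathcal{V}$, and $\inf\emptyset=\infty$. This is the quantity estimated in \cite{OSY}. For non-empty $\mathcal{V}$ it is the least Dirichlet eigenvalue of the $p$-Laplacian associated with $\mathcal{P}$.

\section{Laplacian comparison}\label{sec:comparison}

Curvature enters only through the next lemma. It is due to M\"unch-Wojciechowski in the undirected case (Theorem 4.1 in \cite{MW}), and to Ozawa-Sakurai-Yamada in general (Theorem 1.1 in \cite{OSY}). The proof below is the elementary half of their duality argument, applied to the single function $\rho_{x}$.

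\begin{lem}[\cite{MW}, \cite{OSY}]\label{lem:comparison}
For all $x\neq y$ we have
\[
\Lap\rho_{x}(y)\geq\kappa(x,y)\rho_{x}(y)+\mathcal{H}_{x}.
\]
\end{lem}

\begin{proof}
Summing $d(z,w)\geq\rho_{x}(w)-\rho_{x}(z)$ against any coupling of $(\nu^{\epsilon}_{x},\nu^{\epsilon}_{y})$, we get
\[
W(\nu^{\epsilon}_{x},\nu^{\epsilon}_{y})
\geq\sum_{w\in V}\rho_{x}(w)\nu^{\epsilon}_{y}(w)-\sum_{z\in V}\rho_{x}(z)\nu^{\epsilon}_{x}(z)
=\rho_{x}(y)-\epsilon\bigl(\Lap\rho_{x}(y)-\mathcal{H}_{x}\bigr).
\]
Since $d(x,y)=\rho_{x}(y)$, inserting this in (\ref{eq:Ric}) gives $\kappa(x,y)\rho_{x}(y)\leq\Lap\rho_{x}(y)-\mathcal{H}_{x}$.
\end{proof}

\section{Dirichlet eigenvalues of $p$-Laplacian}\label{sec:Dirichlet}

\subsection{Tilted edge weights}

The numerator of $\mathcal{R}_{p}(f)$ does not change when an antisymmetric term is added to $\m_{yz}$. We choose this term so that $f(y)$ and $f(z)$, regarded as functions of the pair $(y,z)$, have different $\ell^{p}$-norms. The gap between the norms then bounds their distance from below.

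\begin{prop}\label{prop:key}
Let $p\in(1,\infty)$, $h>0$ and $\emptyset\neq\mathcal{V}\subsetneq V$. Suppose that $u:V\to\mathbb{R}$ satisfies $|u(y)-u(z)|\leq1$ for every edge $y\to z$, and $\Lap u\geq h$ on $\mathcal{V}$. Then $h\leq1$, and
\[
\lambda^{D}_{p}(\mathcal{V})\geq\Phi_{p}(h)>\frac{2^{p-1}}{p^{p}}h^{p}.
\]
\end{prop}

\begin{proof}
Consider the non-negative weight
\[
\omega_{yz}:=\bigl(1+u(y)-u(z)\bigr)\m_{yz}.
\]
By (\ref{eq:sym}) and (\ref{eq:Lap}), we have $\omega_{yz}+\omega_{zy}=2\m_{yz}$ and
\begin{equation}\label{eq:marginals}
\sum_{z\in V}\omega_{yz}=\bigl(1+\Lap u(y)\bigr)\m(y),\qquad
\sum_{y\in V}\omega_{yz}=\bigl(1-\Lap u(z)\bigr)\m(z).
\end{equation}
The last sum is non-negative, so $h\leq1$.

Let $f$ vanish outside $\mathcal{V}$, and be normalized by $\sum_{y}|f(y)|^{p}\m(y)=1$. Using in turn the symmetry of $|f(y)-f(z)|$, the Minkowski inequality, and (\ref{eq:marginals}), we obtain
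\begin{align*}
\bigl(2\mathcal{R}_{p}(f)\bigr)^{1/p}
&=\Bigl(\sum_{y,z\in V}|f(y)-f(z)|^{p}\,\omega_{yz}\Bigr)^{1/p}\\
&\geq\Bigl(\sum_{y,z\in V}|f(y)|^{p}\,\omega_{yz}\Bigr)^{1/p}-\Bigl(\sum_{y,z\in V}|f(z)|^{p}\,\omega_{yz}\Bigr)^{1/p}\\
&\geq(1+h)^{1/p}-(1-h)^{1/p}.
\end{align*}
This is the first inequality. For the second,
\[
(1+h)^{1/p}-(1-h)^{1/p}=\frac1p\int_{0}^{h}\Bigl((1+t)^{\frac1p-1}+(1-t)^{\frac1p-1}\Bigr)dt>\frac{2h}{p},
\]
because the two terms of the integrand have product $(1-t^{2})^{\frac1p-1}>1$ for $0<t<1$, and hence have sum greater than $2$.
\end{proof}

\begin{rem}
The idea of bounding the spectrum by a bounded vector field of positive divergence, such as the gradient of a distance function, is classical. On manifolds it is implicit in McKean \cite{McK}; see Grieser \cite{Gr} for an account, and Lima-Montenegro-Santos \cite{LMS} for the $p$-Laplacian. On graphs, Dodziuk-Karp \cite{DK} and Bauer-Keller-Wojciechowski \cite{BKW} used it to bound the isoperimetric constant. For $p=2$, the value $\Phi_{2}(h)=1-\sqrt{1-h^{2}}$ is that of the strong Cheeger inequality of Mohar \cite{Mo} and Fujiwara \cite{F}, so Proposition \ref{prop:key} is essentially known in that case.

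A literal translation of the manifold argument to graphs would avoid the co-area formula, but it leads to the differences $|f(y)|^{p}-|f(z)|^{p}$. One then still needs a substitute for the chain rule, which is the role of Amghibech's inequality (see Lemma 3.8 in \cite{KM}), followed by the H\"older inequality. With the tilted weight these differences never arise. We have not found this argument in the literature.
\end{rem}

\subsection{Dirichlet eigenvalue estimates}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
We may assume that $E_{R}(x)$ is non-empty. It does not contain $x$ since $R\geq1$, and $K>0$ since $KR>-\Lambda\geq1$. Lemma \ref{lem:comparison} therefore gives
\[
\Lap\rho_{x}\geq K\rho_{x}+\Lambda\geq KR+\Lambda\quad\text{on $E_{R}(x)$}.
\]
Condition (\ref{eq:edge}) is assumed in Theorem \ref{thm:sharp}, and in Theorem \ref{thm:main} it follows from $0\leq\rho_{x}\leq D$. Both theorems now follow from Proposition \ref{prop:key} with $\mathcal{V}=E_{R}(x)$, $u=\rho_{x}/D$ and $h=(KR+\Lambda)/D$.
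\end{proof}

\section{Example}\label{sec:example}

We finally show that, for each $p\in(1,\infty)$ and $h\in(0,1)$, the value $\Phi_{p}(h)$ in Theorem \ref{thm:sharp} cannot be increased, even for undirected graphs.

\begin{ex}
Let $V=\{0,1\}^{N}$, $N\geq2$, be the unweighted hypercube, and let $x$ be the origin. Here $\m\equiv2^{-N}$, and $\m_{yz}=2^{-N}/N$ on edges. We can take $\Lambda=-1$ and $D=1$.

We first check the known bound $\kappa(x,y)\geq2/N$ (cf.\ \cite{LLY}). Let $\rho_{x}(y)=j\geq1$ and $\epsilon\leq1/2$, and let $z^{i}$ denote the vertex $z$ with its $i$-th coordinate flipped. If $y_{i}=0$, put mass $\epsilon/N$ on $(x^{i},y^{i})$. If $y_{i}=1$, put mass $\epsilon/N$ on each of $(x^{i},y)$ and $(x,y^{i})$. Put the remaining mass $1-\epsilon-\epsilon j/N$ on $(x,y)$. This is a coupling of $(\nu^{\epsilon}_{x},\nu^{\epsilon}_{y})$ with cost $j-2\epsilon j/N$, which proves the bound.

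Take $K=2/N$ and $R=(1+h)N/2$, so that $KR+\Lambda=h$. Theorem \ref{thm:sharp} gives $\lambda^{D}_{p}(E_{R}(x))\geq\Phi_{p}(h)$ for every $N$. We claim that
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\lambda^{D}_{p}(E_{R}(x))=\Phi_{p}(h).
\end{equation}
Fix an integer $l\geq2$, put $r:=\lceil R\rceil$, and let $N$ be so large that $r+l\leq N$. Define $f:=\binom{N}{j}^{-1/p}$ on the sphere $\{\rho_{x}=j\}$ for $r\leq j<r+l$, and $f:=0$ elsewhere. Then $\sum_{y}|f(y)|^{p}\m(y)=2^{-N}l$. The spheres of radii $j$ and $j+1$ are joined by $(N-j)\binom{N}{j}=(j+1)\binom{N}{j+1}$ undirected edges. Hence
\[
l\,\mathcal{R}_{p}(f)=\frac{r}{N}+\frac{N-r-l+1}{N}
+\sum_{j=r}^{r+l-2}\left|\Bigl(\frac{j+1}{N}\Bigr)^{1/p}-\Bigl(\frac{N-j}{N}\Bigr)^{1/p}\right|^{p}.
\]
As $N\to\infty$, the first two terms together tend to $1$, and each term of the sum tends to $\Phi_{p}(h)$. Thus
\[
\limsup_{N\to\infty}\lambda^{D}_{p}(E_{R}(x))\leq\frac{1+(l-1)\Phi_{p}(h)}{l},
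\]
and letting $l\to\infty$ proves (\ref{eq:limit}). By contrast, Theorem \ref{thm:main} requires $D\geq N$ on this graph, so its bound is $O(N^{-p})$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Am} S. Amghibech, \textit{Eigenvalues of the discrete $p$-Laplacian for graphs}, Ars Combin. 67 (2003), 283--302.

\bibitem{BKW} F. Bauer, M. Keller and R. K. Wojciechowski, \textit{Cheeger inequalities for unbounded graph Laplacians}, J. Eur. Math. Soc. 17 (2015), 259--271.

\bibitem{C} F. Chung, \textit{Laplacians and the Cheeger inequality for directed graphs}, Ann. Comb. 9 (2005), 1--19.

\bibitem{DK} J. Dodziuk and L. Karp, \textit{Spectral and function theory for combinatorial Laplacians}, Geometry of random motion, Contemp. Math. 73, Amer. Math. Soc., 1988, 25--40.

\bibitem{F} K. Fujiwara, \textit{The Laplacian on rapidly branching trees}, Duke Math. J. 83 (1996), 191--202.

\bibitem{Gr} D. Grieser, \textit{The first eigenvalue of the Laplacian, isoperimetric constants, and the max flow min cut theorem}, Arch. Math. 87 (2006), 75--85; arXiv:math/0506243.

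\bibitem{KM} M. Keller and D. Mugnolo, \textit{General Cheeger inequalities for $p$-Laplacians on graphs}, Nonlinear Anal. 147 (2016), 80--95; arXiv:1509.06062.

\bibitem{LMS} B. P. Lima, J. F. Montenegro and N. L. Santos, \textit{Eigenvalues estimates for the $p$-Laplace operator on manifolds}, arXiv:0808.2028.

\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau, \textit{Ricci curvature of graphs}, Tohoku Math. J. 63 (2011), 605--627.

\bibitem{McK} H. P. McKean, \textit{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem{Mo} B. Mohar, \textit{Isoperimetric inequalities, growth, and the spectrum of graphs}, Linear Algebra Appl. 103 (1988), 119--131.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, \textit{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019), 106759.

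\bibitem{O} Y. Ollivier, \textit{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{OSY} R. Ozawa, Y. Sakurai and T. Yamada, \textit{Geometric and spectral properties of directed graphs under a lower Ricci curvature bound}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 142; arXiv:1909.07715.

\bibitem{T} H. Takeuchi, \textit{The spectrum of the $p$-Laplacian and $p$-harmonic morphisms on graphs}, Illinois J. Math. 47 (2003), 939--955.

\end{thebibliography}

\end{document}
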